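# Gravitational charge production beyond the quadratic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational chargegenesis supplies the primordial charge needed for wash-in leptogenesis through a coupling of a current to the gradient of the Ricci scalar. Its existing analysis assumes a quadratic inflaton minimum and needs a reheating temperature above $10^{14}$ GeV. Steeper minima were left open because the inflaton fragments. We derive the yield for any single-well potential and any slowly varying decay law, at leading order in the oscillation period. Because the heating of the plasma is correlated with the oscillating curvature, the yield is unsuppressed even for a quartic minimum, where the averaged Ricci scalar vanishes. We then prove, for minima $|\phi|^p$ with $p\ge4$, a bound on the dilution of the charge that holds for any fragmentation history. With the fragmentation time taken from published lattice results, the baryon asymmetry is reproduced at a reheating temperature of $4\times10^9$ GeV, or down to the TeV scale if the fragments decay late. The tensor-to-scalar ratio is about $10^{-5}$.

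## I. Introduction

The baryon asymmetry of the Universe (BAU) [1] is often attributed to leptogenesis [2]. In wash-in leptogenesis [3], right-handed neutrinos need not violate $CP$. They convert a primordial charge $C$ into $B-L$, and the origin of $C$ becomes a separate problem, called chargegenesis.

Mojahed, Schmitz and Xu [4] proposed to generate $C$ during reheating from the operator of gravitational baryogenesis [5],

$$\mathcal L\supset \frac{1}{M_*^2}\,J_A^\mu\,\partial_\mu\mathcal R . \tag{1}$$

For an inflaton with a quadratic minimum they obtained the BAU at a high reheating temperature $T_{\rm rh}$, and inferred a large tensor-to-scalar ratio $r$. They noted that minima $\phi^p$ with $p\ge6$ could lower $T_{\rm rh}$. They left this case open because the condensate fragments [6, 7].

It has long been known that a stiff fluid helps gravitational baryogenesis [5, 8, 9]. An oscillating inflaton differs from such a fluid in two ways. Its $\dot{\mathcal R}$ oscillates with an amplitude far above its mean, and its equation of state changes when it fragments. Recent work has treated the sign of the yield in a reacting plasma [10] and the backreaction of Eq. (1) [11, 12], but neither of these effects. A resonance between an oscillating bias and an oscillating reaction rate has been studied for electroweak baryogenesis at preheating [13], and a related correlation appears below.

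In the present work, we treat both effects analytically. We obtain one formula for the yield that covers freeze-in and freeze-out for a general potential, and we bound everything that can happen to the charge after the inflaton ceases to be homogeneous. We then give parameter points with $T_{\rm rh}$ more than four orders of magnitude below what the quadratic case allows. We set the reduced Planck mass to one and take $g_*=106.75$.

## II. Equations and solutions

We use the equations of Ref. [4], with a gradient term and a time-dependent friction $\Gamma_\phi\ge0$:

$$\ddot\phi+(3H+\Gamma_\phi)\dot\phi-a^{-2}\nabla^2\phi+V'(\phi)=0, \tag{2}$$

$$\dot\rho_R+4H\rho_R=\Gamma_\phi\langle\dot\phi^2\rangle, \tag{3}$$

$$\dot q_C+3Hq_C=\Gamma_C\left(\frac{T^2\dot{\mathcal R}}{6M_*^2}-q_C\right),\qquad \Gamma_C=\frac{T^{2n+1}}{M_C^{2n}} . \tag{4}$$

Here $n\ge1$, $\rho_R=\pi^2g_*T^4/30$, and angle brackets denote spatial averages. As in lattice studies [6, 7], the metric is homogeneous and is sourced by the mean density, $3H^2=\rho=\rho_\phi+\rho_R$. The Ricci scalar is

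$$\mathcal R=-6(\dot H+2H^2)=\left\langle\dot\phi^2-a^{-2}(\nabla\phi)^2-4V\right\rangle , \tag{5}$$

so that $|\mathcal R|\le4\rho_\phi$.

Equation (4) is linear. The final value of $Q_C=a^3q_C$ is therefore

$$Q_C=\frac{1}{6M_*^2}\int W\dot{\mathcal R}\,dt=-\frac1{6M_*^2}\int\mathcal R\,dW, \tag{6}$$

where

$$W=a^3T^2\Gamma_Ce^{-\tau},\qquad \tau(t)=\int_t^\infty\Gamma_C\,dt' .$$

The boundary terms vanish because $W\to0$ in the inflationary past and $W\mathcal R\to0$ in the future. A similar integration by parts was used for a viscous plasma in Ref. [10]. The second form is convenient because it does not contain the large, oscillating $\dot{\mathcal R}$.

Like Ref. [4], we assume instantaneous thermalization and treat Eq. (1) as a small perturbation in an effective theory. We impose the same validity conditions,

$$|\mathcal R|\lesssim M_*^2,\qquad T\sqrt{|\mathcal R|}\lesssim M_*^2,\qquad |q_C|\,m_\phi\ll M_*^2, \tag{7}$$

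where $m_\phi$ stands for the oscillation frequency of the inflaton.

## III. Analytical results

We state the two main results here and derive them in Appendices A and B.

**Yield for a general potential.** Let the inflaton be homogeneous and oscillate in a single well with $V_{\min}=0$. Let $t_{\rm osc}$ be the time between turning points. Suppose that, while the charge is produced, $(H+\Gamma_\phi+\Gamma_C)\,t_{\rm osc}\ll1$ and $\Gamma_\phi$ varies slowly. Define the kurtosis of the inflaton velocity,

$$\mathcal K(\rho_\phi)=\overline{\dot\phi^4}\Big/\left(\overline{\dot\phi^2}\right)^2\ge1 ,$$

where the bar denotes an average over one oscillation. At leading order,

$$Q_C=-\frac{1}{3M_*^2}\int W\,\mathcal F\,|d\rho_\phi|,\qquad 
\mathcal F=1+\frac32(\mathcal K-1)\,\frac{(2n-3)H-\Gamma_\phi-\Gamma_C}{3H+\Gamma_\phi}, \tag{8}$$

with $W$ evaluated on the averaged background. The formula holds for any $\Gamma_C/H$, $\Gamma_\phi/H$ and $\rho_R/\rho_\phi$. It has three consequences.

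(i) If $\Gamma_\phi+\Gamma_C\le(2n-3)H$, which requires $n\ge2$, then $\mathcal F\ge1$ for every potential. The charge has a fixed sign, and

$$|Q_C|\ge\frac{1}{3M_*^2}\int W\,|d\rho_\phi| . \tag{9}$$

(ii) For $V\propto|\phi|^p$ one has $\mathcal K=3(p+2)/(3p+2)$. When $\Gamma_\phi,\Gamma_C\ll H$, this gives

$$\mathcal F=\frac{3p+4n-4}{3p+2},\qquad\text{compared with}\qquad \mathcal F_{\rm fluid}=\frac{p-4}{p+2}. \tag{10}$$

The second value follows from replacing the inflaton by a fluid with $w=(p-2)/(p+2)$ [14]. For $p=4$ and $n=1$ the fluid gives zero, whereas $\mathcal F=6/7$. For $p=2$ and $n=1$ the two have opposite signs, $-1/2$ and $3/4$.

The difference arises because the plasma is heated when $\dot\phi^2$ is large, which is also when $\mathcal R$ is large. The resulting modulation of $T$ is of order $Ht_{\rm osc}$. It multiplies an oscillation of $\dot{\mathcal R}$ that is enhanced by $1/(Ht_{\rm osc})$, so it contributes at leading order.

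(iii) For $p=2$ and $n=1$,

$$\mathcal F=\frac{9H+\Gamma_\phi-3\Gamma_C}{4(3H+\Gamma_\phi)} ,$$

which changes sign as the washout becomes strong.

The analytical estimates of Ref. [4] use a smooth temperature and so omit this correlation. We do not dispute the numerical solutions given there. Their freeze-in is dominated by the first oscillations at Planckian amplitude, where Eq. (8) does not apply.

**Fragmentation.** Let $\phi(t,\mathbf x)$ be any spatially periodic solution of Eqs. (2) and (3). Suppose that $\Gamma_\phi\le bH$ for $t\ge t_1$, and that the field values attained after $t_1$ satisfy

$$\phi V'\ge4V,\qquad V\ge\lambda|\phi|^p\quad\text{for some }p\ge4 . \tag{11}$$

Define

$$\hat\Phi=\left[\rho(t_1)/\lambda\right]^{1/p},\qquad \delta=\left[1+\tfrac15(1+b)\,p\right]\hat\Phi .$$

If $\delta<\ln2$, then for all $t\ge t_1$

$$a^4\rho\le e^{2\delta}\,(a^4\rho)_{t_1}. \tag{12}$$

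This inequality is exact. It involves no averaging in time and no assumption about the spectrum of the fragments. It turns the virial argument for $w\to1/3$ [6] into a bound that also holds during fragmentation.

By Eq. (3), $a^4\rho_R$ never decreases, and by Eq. (12) it is bounded above. The comoving entropy therefore grows after $t_1$ by a factor $\mathcal D$ with

$$1\le\mathcal D\le e^{3\delta/2}(1+\Delta)^{3/4},\qquad \Delta=\left.\frac{\rho_\phi}{\rho_R}\right|_{t_1}. \tag{13}$$

The charge itself is also protected. Let $\hat\rho=e^{2\delta}\rho(t_1)$, and let $\hat T$ be the temperature of a plasma with this density. The times $t>t_1$ contribute to Eq. (6) and to the washout at most

$$|\delta Q_C|\le\frac{4\hat\rho\,a_1^3\,\hat T^{2n+3}}{3M_*^2M_C^{2n}},\qquad 
\tau(t_1)\le\frac{\hat T^{2n-1}}{(2n-1)\,c_*M_C^{2n}}, \tag{14}$$

where $c_*=(\pi^2g_*/90)^{1/2}$. Neither bound depends on when reheating ends.

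## IV. Parameter space

We take the polynomial attractor potential [15] and a power-law friction [16],

$$V=V_0\frac{|\phi|^p}{M^p+|\phi|^p},\qquad \Gamma_\phi=\Gamma_i\,h^{3-6/p},\qquad h=\sqrt{\rho_\phi/V_0}. \tag{15}$$

Near the minimum $\Gamma_\phi\propto m_\phi^3$, as for decay through a dimension-five operator. The heating then shuts off early. We assume that lower powers of $\phi$ are absent from $V$. Since $Ht_{\rm osc}=\mathcal O(M)$, Eq. (8) applies for sub-Planckian $M$.

We use the notation

$$H_i=\sqrt{V_0/3},\qquad \epsilon=\frac{3p}{p+2},\qquad \beta=\frac{8p-26}{3p},\qquad j_p=\frac{1+2/p}{\cos(\pi/p)} .$$

We normalize $a\to h^{-1/\epsilon}$ at late times and trade $\Gamma_i$ for $T_0$, the value of $aT$ once the heating has shut off. When the oscillation amplitude has fallen to $\Phi\ll M$,

$$\frac{\rho_R}{\rho_\phi}=f\left(\frac M\Phi\right)^{(p-4)/3},\qquad f=\frac{\pi^2g_*T_0^4}{90H_i^2}. \tag{16}$$

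We choose $n=2$ and fix $M_C$ by $j_p^{5/3}T_0^5/(M_C^4H_i)=3$. Appendix A shows that Eq. (9) then applies for $p=8$ and $p=10$, and that it gives

$$\frac{|q_C|}{s}\ge\frac{\mathcal A_p}{\mathcal D}\,\frac{H_i^3}{T_0M_*^2},\qquad \mathcal A_8=9.2\times10^{-4},\qquad \mathcal A_{10}=1.3\times10^{-3}. \tag{17}$$

For the right-handed electron charge, the BAU requires $|q_C|/s=8.2\times10^{-10}$ [3, 4].

The one external input is how long the inflaton stays homogeneous. For T-models with minima $\lambda\phi^p$, the lattice simulations of Ref. [7] (Table 1) find:

- $p=8$: fragmentation at $a/a_{\rm end}=6\times10^6$, with $\lambda=9.51\times10^{-14}$.
- $p=10$: fragmentation at $a/a_{\rm end}=7\times10^8$, with $\lambda=1.58\times10^{-14}$.

Using $\lambda\Phi^p=\rho_{\rm end}(a/a_{\rm end})^{-2\epsilon}$ with $\rho_{\rm end}=1.6\times10^{-11}$, these correspond to $\Phi\approx1.6\times10^{-4}$ and $8\times10^{-5}$.

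By the lattice-calibrated criterion of Ref. [6], Eq. (10) there, fragmentation occurs when the Floquet exponent of the first narrow band reaches a fixed multiple of $H$. This fixes $\Phi$ independently of the height and width of the plateau, so we carry these values over to Eq. (15). Immediate fragmentation by broad resonance is found in Ref. [6] for $M\sim10^{-2}$, and we take $M=0.2$.

We place $t_1$ at about twice the lattice amplitude and set $b=20$. Conditions (11) hold with $\lambda=V_0/2M^p$ as long as $|\phi|\le M$, which is several hundred times the amplitude at $t_1$. This gives $\delta<0.015$, and both corrections in Eq. (14) are below $10^{-10}$ in relative size. Table I lists two parameter points.

| | A | B |
|---|---|---|
| $p$ | 10 | 8 |
| $H_i$ [GeV] | $5.8\times10^{11}$ | $8.1\times10^{11}$ |
| $r$ | $5\times10^{-6}$ | $1\times10^{-5}$ |
| $T_0/H_i$ | 100 | 60 |
| $M_C$ [GeV] | $1.5\times10^{14}$ | $1.2\times10^{14}$ |
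| $f$ | $6.6\times10^{-5}$ | $1.7\times10^{-5}$ |
| $\Phi(t_1)$ | $2\times10^{-4}$ | $3\times10^{-4}$ |
| $\Delta$ | 0.015 | 10 |
| $\mathcal D$ | $\le1.04$ | $\le6.3$ |
| $M_*$ [GeV] | $7.2\times10^{13}$ | $4.4\times10^{13}$ |
| $\lvert\mathcal R\rvert/M_*^2$ | $\le0.001$ | $\le0.005$ |
| $T\sqrt{\lvert\mathcal R\rvert}/M_*^2$ | $\le0.02$ | $\le0.06$ |
| $T_{\rm rh}$ [GeV] | $4\times10^9$ | $10^3$ to $10^8$ |

*Table I. Two points with $M=0.2$. At the listed $M_*$, the lower bound (17) equals the required asymmetry. The value of $M_*$ that fits the BAU is therefore at least this large. The validity ratios use $|\mathcal R|\le12H_i^2$ and $T\le0.8\,T_0$.*

The third condition in Eq. (7) holds by more than eight orders of magnitude at both points. Both also satisfy $T<M_*$.

**Point A.** The plasma overtakes the inflaton before fragmentation, at $T_{\rm rh}=fT_0$. If $\Gamma_\phi\le H$, Eq. (12) keeps the inflaton remnant below 2% of the plasma energy. It then contributes $\Delta N_{\rm eff}\lesssim0.06$ and need not decay.

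The viability of this point is insensitive to the lattice input. Suppose homogeneity were lost at $\Phi=10^{-2}$, over a hundred times the lattice amplitude, and the fragments decayed later. Then $\mathcal D\le32$, and the BAU would still be reached with $T\sqrt{|\mathcal R|}/M_*^2\le0.6$.

**Point B.** The inflaton fragments while it still dominates, with $\rho_\phi/\rho_R\approx4$ and $T\approx3\times10^8$ GeV. The fragments then redshift as radiation [6]. We assume that they decay through an additional small friction $\min(\Gamma_0,20H)$, so that reheating ends at $H\sim\Gamma_0$. The bound (17) does not depend on $\Gamma_0$. Hence $T_{\rm rh}$ can be lowered to the TeV scale, below which $g_*$ starts to change. Whether a given microscopic coupling provides such a decay is model dependent [7].

**Comparison with the quadratic case.** We insert the freeze-in/freeze-out boundary of Ref. [4] into its freeze-in formula, Eqs. (22) and (20) there. Dividing by the standard entropy from the decay, $2.6\,\rho_i/\sqrt{\Gamma_\phi}$ with $\rho_i=m_\phi^2\phi_i^2/2$ [17], gives the estimate

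$$T_{\rm rh}\gtrsim4\times10^{14}\ {\rm GeV}\left(\frac{M_*}{2\times10^{14}\ {\rm GeV}}\right)^{4/5}.$$

This stays above $10^{14}$ GeV at the values of $M_*$ in Table I, so the gain does not come from a lower cutoff. The model of Ref. [4] has $r\approx4\times10^{-3}$.

**Accuracy.** At our points $Ht_{\rm osc}\approx0.2$, and we have not computed the next order in this parameter. The conditions (7) would still hold if the yield were ten times smaller. The assumption of instantaneous thermalization is a real restriction. During charge production $T/H$ is about $10^2$, and $T$ exceeds the oscillation frequency of $\mathcal R$ only by a factor of a few. Larger $T_0$ improves this at the cost of a higher $T_{\rm rh}$, which scales as $T_0^5$ at point A.

## V. Summary and conclusions

We have extended gravitational chargegenesis to general inflaton potentials. The yield is given by Eq. (8), where the shape of the potential enters through the averaged background and the kurtosis of the inflaton velocity. The correlation between heating and curvature is a leading effect, and it keeps the mechanism active at $w=1/3$.

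For minima at least as steep as quartic, Eqs. (13) and (14) limit the effect of fragmentation without any knowledge of its dynamics. Within Eqs. (2)–(4), and given the published fragmentation times, minima with $p=8$ and $10$ reproduce the BAU at $T_{\rm rh}=4\times10^9$ GeV or far below. The plasma must still be hot briefly, at about $4\times10^{13}$ GeV. The mechanism requires neither a high reheating temperature nor an observable tensor signal.

## Appendix A: Derivation of the analytical results

### 1. The averaged yield

Let $E=a^4\rho_R$ and $\nu=(2n+3)/4$. Then $W\propto a^{-2n}E^\nu e^{-\tau}$, and Eq. (3) gives the exact relation

$$\dot W=W\left[\Gamma_C-2nH+\nu\,\Gamma_\phi\dot\phi^2/\rho_R\right]. \tag{A1}$$

For a homogeneous field, $\mathcal R=3\dot\phi^2-4\rho_\phi$.

The variables $\rho_\phi$, $E$, $a$ and $\tau$ change slowly. The integrand $\mathcal R\dot W$ of Eq. (6) is a function of these variables and of $\dot\phi^2$, and it contains no factor $1/t_{\rm osc}$. It is also regular at $E=0$, because $\nu>1$. Single-frequency averaging [18] therefore applies, with errors of first order in $(H+\Gamma_\phi+\Gamma_C)t_{\rm osc}$.

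For a plateau potential the averaging fails during inflation and the first descent. Only a fraction $\mathcal O(M)$ of the heating occurs there, so this stage contributes at relative order $M^\nu$.

Define $J_k(\rho_\phi)=\int(\rho_\phi-V)^k\,d\phi$, integrated between the turning points. Then $J_k'=kJ_{k-1}$ for $k>0$, and

$$\overline{\dot\phi^2}=\frac{2J_{1/2}}{J_{-1/2}},\qquad \overline{\dot\phi^4}=\frac{4J_{3/2}}{J_{-1/2}},\qquad \mathcal K=\frac{J_{3/2}J_{-1/2}}{J_{1/2}^2}. \tag{A2}$$

Two averages of the curvature occur: the ordinary one, $\overline{\mathcal R}$, and the one weighted by the heating,

$$\mathcal R_w=\frac{\overline{\dot\phi^2\mathcal R}}{\overline{\dot\phi^2}}=\frac{6J_{3/2}}{J_{1/2}}-4\rho_\phi .$$

From Eq. (A2),

$$\mathcal R_w-\overline{\mathcal R}=3(\mathcal K-1)\,\overline{\dot\phi^2},\qquad \frac{d\mathcal R_w}{d\rho_\phi}=5-3\mathcal K . \tag{A3}$$

We average $\mathcal R\dot W$ and use the average of Eq. (A1) to eliminate the heating term:

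$$\overline{\mathcal R\dot W}=\mathcal R_w\dot W+(2nH-\Gamma_C)\left(\mathcal R_w-\overline{\mathcal R}\right)W .$$

Next we integrate the first term by parts, using $\dot\rho_\phi=-(3H+\Gamma_\phi)\overline{\dot\phi^2}$. This gives

$$\int\mathcal R\,dW=\int W\,\overline{\dot\phi^2}\,\Big[(3H+\Gamma_\phi)(5-3\mathcal K)+3(\mathcal K-1)(2nH-\Gamma_C)\Big]dt .$$

The bracket equals $2(3H+\Gamma_\phi)\mathcal F$, which establishes Eq. (8). If the integral is stopped at $t_1$, there is a boundary term $\mathcal R_wW$. It is smaller than the bound in Eq. (14), since $|\mathcal R_w|\le4\rho_\phi$.

For a monomial, $J_k\propto\rho_\phi^{\,k+1/p}\,\mathrm B(1/p,k+1)$, with $\mathrm B$ the Euler beta function. This gives the value of $\mathcal K$ quoted in the text. The fluid approximation replaces $\mathcal R$ by $\overline{\mathcal R}=2\rho_\phi(p-4)/(p+2)$ in Eq. (6), which gives $\mathcal F_{\rm fluid}$.

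As a check, consider a flat well with hard walls. There $\mathcal R=2\rho_\phi$ at almost all times, so Eq. (6) gives $\mathcal F=1$ without any averaging. This agrees with Eq. (8) at $\mathcal K=1$.

### 2. The lower bound for the potential (15)

During charge production, $\rho_R/\rho_\phi$ and $\Gamma_\phi/H$ are of order $f$, and we neglect them. Then $H=H_ih$, and Eq. (A2) shows that the action $a^3J_{1/2}$ is conserved (cf. Ref. [19]).

At height $V=v\rho_\phi$, the width of the well exceeds that of the monomial $V_0|\phi/M|^p$ by the factor $(1-vh^2)^{-1/p}$. The ratio of $J_{1/2}$ to its monomial value is therefore

$$j(h)=\frac{\int_0^1v^{1/p}(1-v)^{-1/2}(1-vh^2)^{-1/p}\,dv}{\int_0^1v^{1/p}(1-v)^{-1/2}\,dv}.$$

It increases from $j(0)=1$ to $j(1)=j_p$. Thus $a=j^{-1/3}h^{-1/\epsilon}$, and Eq. (3) becomes

$$dE=2\Gamma_iH_i\,j^{-4/3}h^{\beta-1}\,|dh| .$$

Since $j^{-4/3}$ decreases with $h$ and lies between $j_p^{-4/3}$ and 1,

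$$j_p^{-4/3}(1-h^\beta)\le E/E_\infty\le1-h^\beta, \tag{A4}$$

where $E_\infty=\pi^2g_*T_0^4/30$.

To bound the rate, let $z=(a\,j_p^{1/3})^{-\epsilon\beta}$, so that $z\le h^\beta$. The upper bound in Eq. (A4) gives

$$T\le T_0\,j_p^{1/3}z^{1/(\epsilon\beta)}(1-z)^{1/4}.$$

With $H\ge H_iz^{1/\beta}$ and our choice of $M_C$,

$$\frac{\Gamma_C}{H}\le3z^c(1-z)^{5/4},\qquad \tau\le\tau_m=\frac{3}{\epsilon\beta}\,\mathrm B\!\left(c,\tfrac94\right),\qquad c=\frac{5-\epsilon}{\epsilon\beta}.$$

To bound the yield, we use $a^{-4}\ge h^{4/\epsilon}$ and the lower bound in Eq. (A4):

$$W\ge3\,j_p^{-4}e^{-\tau_m}\,T_0^2H_i\,h^{4/\epsilon}(1-h^\beta)^{7/4}.$$

We insert this in Eq. (9) with $|d\rho_\phi|=6H_i^2h\,|dh|$ and divide by the final comoving entropy $2\pi^2g_*T_0^3\mathcal D/45$. The result is Eq. (17), with

$$\mathcal A_p=\frac{45}{2\pi^2g_*}\,3\,j_p^{-4}e^{-\tau_m}\,I_p,\qquad I_p=\frac2\beta\,\mathrm B\!\left(\frac{2+4/\epsilon}{\beta},\frac{11}4\right).$$

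The constants are:

| $p$ | $\epsilon$ | $\beta$ | $j_p$ | $\max\Gamma_C/H$ | $\max T/T_0$ | $\tau_m$ | $I_p$ |
|---|---|---|---|---|---|---|---|
| 8 | 12/5 | 19/12 | 1.353 | $\le0.86$ | $\le0.8$ | 0.629 | 0.0903 |
| 10 | 5/2 | 9/5 | 1.262 | $\le0.99$ | $\le0.8$ | 0.718 | 0.1077 |

Since $\Gamma_\phi/H<10^{-3}$ during production, the condition $\Gamma_\phi+\Gamma_C\le H$ for Eq. (9) is satisfied.

## Appendix B: Expansion of the Universe after fragmentation

Let $F=\langle\phi^2\rangle$ and $U=\langle\phi V'-4V\rangle\ge0$. We multiply Eq. (2) by $\phi$, average over space and use Eq. (5):

$$\mathcal R=\tfrac12\left[\ddot F+(3H+\Gamma_\phi)\dot F\right]+U .$$

Define $N=\ln(a/a_1)$, $u=a^2H$ and $y=\dot F/2H$. Since $\mathcal R=-6H^2\,d\ln u/dN$, this identity becomes

$$\frac{d}{dN}\ln\left[u\,(6+y)\right]=-\frac{(1+\Gamma_\phi/H)\,y+U/H^2}{6+y}. \tag{B1}$$

The Cauchy–Schwarz inequality and $\langle\dot\phi^2\rangle\le6H^2$ give $|y|\le\sqrt{6F}$. Jensen's inequality and Eq. (11) give $\lambda F^{p/2}\le\rho$. Because $\rho$ never increases, $|y|\le\sqrt6\,\hat\Phi$. This is less than 1 when $\delta<\ln2$, so $6+y\ge5$.

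Consider an interval, starting at $t_1$, on which $u\le2u_1$. There $\rho\le4\rho(t_1)e^{-4N}$, and for $p\ge4$

$$|y|\le\sqrt{12}\,\hat\Phi\,e^{-4N/p}.$$

We drop the term in $U$, which is nonpositive, and integrate Eq. (B1):

$$\ln\frac u{u_1}\le\frac{2\sqrt6}{5}\hat\Phi+\frac{1+b}{5}\,\frac{\sqrt{12}\,p}{4}\,\hat\Phi\le\delta .$$

Since $\delta<\ln2$, $u$ never reaches $2u_1$, and the estimate holds for all later times. With $a^4\rho=3u^2$, this proves Eq. (12). Equation (13) follows because $a^3s\propto E^{3/4}$.

It remains to prove Eq. (14). By Eq. (12), $\rho\le\hat\rho\,e^{-4N}$ and $T\le\hat Te^{-N}$. Write $W=e^{-2nN}W_0(t)$. The function $W_0\propto E^\nu e^{-\tau}$ is nondecreasing and is at most $\hat W=a_1^3\hat T^{2n+3}/M_C^{2n}$. Therefore

$$\int_{t_1}^\infty|\mathcal R|\,|dW|\le4\hat\rho\,\hat W\left(1+\frac{2n}{2n+4}\right)\le8\hat\rho\,\hat W,$$

which gives the first bound. For the second, $H\ge c_*T^2$ implies

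$$\frac{\Gamma_C}{H}\le\frac{\hat T^{2n-1}e^{-(2n-1)N}}{c_*M_C^{2n}},$$

and integration over $N$ completes the proof.

## Appendix C: Slow-roll parameters

On the plateau of Eq. (15), $V\simeq V_0[1-(M/\phi)^p]$. At $N_e$ e-folds before the end of inflation, the standard slow-roll relations give [15]

$$\phi_*^{p+2}=p(p+2)N_eM^p,\qquad r=\frac{8\phi_*^2}{(p+2)^2N_e^2},$$

$$H_i=\frac{2\pi\sqrt{A_s}\,\phi_*}{(p+2)N_e},\qquad n_s=1-\frac{2(p+1)}{(p+2)N_e}.$$

We use $N_e=55$ and $A_s=2.1\times10^{-9}$, as in Ref. [4]. For $M=0.2$, we find $\phi_*=0.544$ at point A and $\phi_*=0.639$ at point B. Both points have $n_s=0.967$.
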